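\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Separable complementation, renormings and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the constant in the separable complementation property (SCP)
cannot be removed, or even lowered, by isomorphisms. For every $\lambda>1$ we
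construct a Banach space of density $\aleph_1$ with the $\lambda$-SCP which
fails the $\mu$-SCP, for all $\mu<\lambda$, in every equivalent norm. We also
construct a space of density $\aleph_2$ with the $\lambda$-SCP which does not
embed into any space with the $\mu$-SCP for $\mu<\lambda$. Both examples exist
in ZFC.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Recall that a Banach space $X$ has the \emph{separable complementation
property} (SCP) if each separable subspace of $X$ lies in the range of a
bounded projection with separable range. If the projection can always be taken
of norm at most $\lambda$, then $X$ has the \emph{$\lambda$-SCP}. Since
countably many separable subspaces span a separable subspace, the SCP implies
the $\lambda$-SCP for some $\lambda$. We will also use a weaker notion due to
Figiel, Johnson and Pe\l czy\'nski \cite[Remark 3.3]{FJP}; see also
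\cite{CCM}. The space $X$ has the \emph{$\lambda$-separable extension
property} ($\lambda$-SEP) if each separable subspace is fixed pointwise by an
operator $T:X\to X$ with separable range and $\norm{T}\le\lambda$. A survey of
the subject can be found in \cite{PY}.

In the classical examples the projections are contractive. This is so in weakly
compactly generated spaces, by the theorem of Amir and Lindenstrauss \cite{AL}.
More generally, Kubi\'s \cite{Kskel} proved that a space with a projectional
skeleton, and in particular a Plichko space, can be renormed so that it has a
skeleton of contractive projections. It then has the $1$-SCP. Here the
renorming is possible because the projections are compatible with each other.

In \cite[Section 7]{Klines}, Kubi\'s compared the $\lambda$-SCP for spaces of
density $\aleph_1$ with a stronger property, $CC_\lambda$. It requires $X$ to
be the union of an increasing chain $(X^\delta)_{\delta<\omega_1}$ of separable
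$\lambda$-complemented subspaces which is \emph{continuous}, meaning that
$\bigcup_{\eta<\delta}X^\eta$ is dense in $X^\delta$ at limit ordinals. He
showed that $CC_1$ characterizes the $1$-Plichko spaces of that density, and
asked what remains true for $\lambda>1$. Ferrer, Koszmider and Kubi\'s proved
that the compatibility of the projections can be lost.

\begin{theorem}[\cite{FKK}, Theorem 1.6]\label{thm:FKK}
There is a space $C(K)$ which is the union of a directed family of separable
complemented subspaces, stable under closures of increasing countable unions,
and which has neither a projectional skeleton nor a projectional resolution of
the identity.
\end{theorem}

The space in Theorem~\ref{thm:FKK} still has the $1$-SCP in its usual norm, as
the projections constructed in \cite[Section 3]{FKK} are contractive. This
leaves the more basic problem of whether the constant has any isomorphic
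meaning.

\begin{question}\label{q:main}
Let $X$ be a Banach space with the SCP.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Does $X$ have an equivalent norm with the $1$-SCP?
\item Is $X$ at least isomorphic to a subspace of a space with the $1$-SCP?
\end{enumerate}
\end{question}

Part (a) is the counterpart, with separable range in place of finite rank, of
the classical question whether the bounded approximation property can be made
metric by renorming; see \cite{Casazza}. Our arguments rely on uncountability
and do not address that question. We know of no earlier answer to either part
of Question~\ref{q:main}, nor of a printed source for it in exactly this form.

In Section~\ref{sec:renorming} we answer (a) in the negative. For every
$\lambda>1$, Theorem~\ref{thm:renorming} provides a space with $CC_\lambda$ for
which no renorming gives a constant below $\lambda$, even in the separable
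extension property. Thus the best constant attainable by renorming takes every
value in $(1,\infty)$, and it does so in the least possible density. The space
is a direct sum of spaces built on trees of finite height. The constant is the
same in all summands, while iterating along the levels of a tree produces
exponential growth. This scheme was used for Fatou norms on Banach lattices by
Avil\'es, Taylor and Tradacete \cite[Section 3]{ATT}, who rely in turn on
unpublished work of M.~Elliott.

In Section~\ref{sec:embedding} we answer (b) in the negative, again with the
exact constant, by a different construction of density $\aleph_2$. As in the
space of Johnson and Lindenstrauss \cite{JL}, we adjoin sums taken along almost
disjoint sets. In any superspace, two of the projections are then forced to act
on a two-dimensional space as idempotents whose product has the eigenvalue
$\lambda^2$. A related conflict between two $2\times2$ matrices, also produced
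by an almost disjoint family, occurs in the work of Choi, Farah and Ozawa on
amenable operator algebras \cite{CFO}.

Scalars may be real or complex. An ordinal is identified with the set of its
predecessors, and $\N=\{1,2,\dots\}$.

\section{The renorming problem in density \texorpdfstring{$\aleph_1$}{aleph 1}}
\label{sec:renorming}

The following result answers Question~\ref{q:main}(a).

\begin{theorem}\label{thm:renorming}
For every $\lambda>1$ there is a Banach space $X$ of density $\aleph_1$ with
the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is the union of a continuous increasing chain
$(X^\delta)_{\delta<\omega_1}$ of separable $\lambda$-complemented subspaces.
In particular, $X$ has the $\lambda$-SCP.
\item If $1\le\mu<\lambda$, then no equivalent norm on $X$ has the $\mu$-SEP.
\end{enumerate}
\end{theorem}

The space will be the $\ell_1$-sum of spaces $X_n$. Each $X_n$ contains vectors
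$x_s$ of norm at most one, indexed by a tree of height $n$, and those on the
first level have norm one. We arrange that every operator with separable range
sends many of the $x_s$ close to $\lambda$ times the image of their
predecessor. Under the $\mu$-SEP, the norms of these vectors must therefore
grow by almost $\lambda/\mu$ from each level to the next.

Fix $\lambda>1$ and put $M:=\lambda^2/(\lambda-1)$, so that
\begin{equation}\label{eq:M}
M\ge\lambda\qquad\text{and}\qquad\lambda^2+M=\lambda M.
\end{equation}
For the moment we also fix $n\in\N$. Let $G_n$ be the set of nonempty subsets
of $\omega_1$ with at most $n$ elements. The predecessor of $s\in G_n$ is
$s^-:=s\setminus\{\max s\}$. We write $r<s$ when $\max r<\min s$.

For $\gamma<\omega_1$, let $\mathcal B_\gamma$ be the collection of all
nonempty finite families
\[
b=\{r_1<r_2<\dots<r_l\}
\]
of nonempty subsets of $\gamma$, each having fewer than $n$ elements. This
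collection is countable. Let $F_\gamma$ be the separable $\ell_1$-space whose
unit vector basis consists of the symbols
\[
y_s\quad(s\in G_n,\ \max s=\gamma)
\qquad\text{and}\qquad
f_{\gamma,b}\quad(b\in\mathcal B_\gamma).
\]
Let $K_\gamma\subseteq F_\gamma$ be the closed linear span of the vectors
\[
k_{\gamma,b}:=f_{\gamma,b}-\sum_{r\in b}y_{r\cup\{\gamma\}}
\qquad(b\in\mathcal B_\gamma).
\]
Define $N_n$ to be the space of all $w=(w_\gamma)_{\gamma<\omega_1}$, with
$w_\gamma\in F_\gamma$, for which
\[
\norm{w}_N:=\Bigl(\sum_{\gamma}\norm{w_\gamma}_1^2\Bigr)^{1/2}
+\sum_\gamma\dist(w_\gamma,K_\gamma)<\infty.
\]
It is a Banach space, being isometric to a closed subspace of
\[
\Bigl(\bigoplus_\gamma F_\gamma\Bigr)_{\ell_2}\oplus_1
\Bigl(\bigoplus_\gamma F_\gamma/K_\gamma\Bigr)_{\ell_1}.
\]
Every element has countable support, and the finitely supported elements are
dense. We regard each $F_\gamma$ as a subspace of $N_n$. Then
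$\norm{w}_1\le\norm{w}_N\le2\norm{w}_1$ for $w\in F_\gamma$.

The next lemma is our means of defining operators on $N_n$.

\begin{lemma}\label{lem:extension}
Let $V$ be a Banach space and $a\ge0$. Suppose that $(u_s)_{s\in G_n}$ are
vectors of norm at most $a$ in $V$, and that for every $\gamma<\omega_1$ and
$b\in\mathcal B_\gamma$ there is at most one $r\in b$ with
$u_{r\cup\{\gamma\}}\ne0$. Then there is an operator $U:N_n\to V$ of norm at
most $a$ which vanishes on every $K_\gamma$ and satisfies $Uy_s=u_s$ for all
$s\in G_n$.
\end{lemma}

\begin{proof}
Define $U_\gamma:F_\gamma\to V$ by $U_\gamma y_s:=u_s$ and
$U_\gamma f_{\gamma,b}:=\sum_{r\in b}u_{r\cup\{\gamma\}}$. This operator has
norm at most $a$ for the $\ell_1$-norm and vanishes on $K_\gamma$. Hence
$\norm{U_\gamma w_\gamma}\le a\dist(w_\gamma,K_\gamma)$, and we may put
$Uw:=\sum_\gamma U_\gamma w_\gamma$.
\end{proof}

We now introduce the tree vectors. Put $x_\varnothing:=0$ and
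\begin{equation}\label{eq:tree}
x_s:=y_s+\lambda x_{s^-}\qquad(s\in G_n).
\end{equation}
Then $\norm{x_s}_N\le c_n:=2(1+\lambda+\dots+\lambda^{n-1})$. Thus
$Je_s:=x_s$ defines a bounded operator $J:\ell_1(G_n)\to N_n$, where $(e_s)$ is
the unit vector basis. We set $e_\varnothing:=0$. For $u\in N_n$, let
\[
\norm{u}:=\inf\bigl\{\norm{v}_1+M\norm{w}_N:
v\in\ell_1(G_n),\ w\in N_n,\ u=Jv+w\bigr\}.
\]
This is a norm, and $c_n^{-1}\norm{u}_N\le\norm{u}\le M\norm{u}_N$. We denote
the Banach space $(N_n,\norm{\cdot})$ by $X_n$.

\begin{lemma}\label{lem:values}
One has $\norm{x_s}\le1$ for every $s\in G_n$, and $\norm{x_{\{\alpha\}}}=1$
for every $\alpha<\omega_1$.
\end{lemma}

\begin{proof}
The inequality follows from $x_s=Je_s$. Given $\alpha$, apply
Lemma~\ref{lem:extension} to the scalars $u_{\{\alpha\}}=1$,
$u_s=-\lambda$ if $s^-=\{\alpha\}$, and $u_s=0$ otherwise. We obtain a
functional $\varphi$ of norm at most $\lambda$ on $N_n$ with
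$\varphi(y_s)=u_s$. By \eqref{eq:tree} and induction on $|s|$, we have
$\varphi(x_{\{\alpha\}})=1$ and $\varphi(x_s)=0$ for all other $s$. Therefore
\[
|\varphi(Jv+w)|\le\norm{v}_1+\lambda\norm{w}_N\le\norm{v}_1+M\norm{w}_N.
\]
So $\varphi$ has norm at most one on $X_n$, which gives
$\norm{x_{\{\alpha\}}}\ge1$.
\end{proof}

For $\delta<\omega_1$, consider the separable subspace
\[
X_n^\delta:=\{w\in X_n:w_\gamma=0\text{ for all }\gamma\ge\delta\}.
\]
These subspaces form a continuous increasing chain with union $X_n$. They are
complemented uniformly in $n$ because an ordinal can split at most one of the
sets $r_1<\dots<r_l$.

\begin{proposition}\label{prop:projections}
For every $\delta<\omega_1$ there is a projection of $X_n$ onto $X_n^\delta$ of
norm at most $\lambda$.
\end{proposition}

\begin{proof}
Define vectors of $\ell_1(G_n)$ by
\[
u_s:=\begin{cases}
-\lambda^2e_{s\cap\delta}&\text{if }|s\setminus\delta|=2,\\
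0&\text{otherwise.}
\end{cases}
\]
If $r\in b\in\mathcal B_\gamma$ and $u_{r\cup\{\gamma\}}\ne0$, then
$\min r<\delta\le\max r$. This happens for at most one $r\in b$. Let
$U:N_n\to\ell_1(G_n)$ be the operator of norm at most $\lambda^2$ given by
Lemma~\ref{lem:extension}. It vanishes on $F_\gamma$ for $\gamma<\delta$, and
hence on $X_n^\delta$. Moreover, $JU$ takes values in $X_n^\delta$.

Let $D$ be the operator which replaces the coordinates $w_\gamma$,
$\gamma\ge\delta$, by zero. It is a contraction for $\norm{\cdot}_N$. By the
preceding paragraph,
\[
P:=D+JU
\]
is a projection onto $X_n^\delta$.

We claim that $PJ=JR$, where $R$ is the operator of norm at most $\lambda$ on
$\ell_1(G_n)$ given by
\[
Re_s:=\begin{cases}
e_s&\text{if }s\subseteq\delta,\\
\lambda e_{s\cap\delta}&\text{if }|s\setminus\delta|=1,\\
0&\text{if }|s\setminus\delta|\ge2.
\end{cases}
\]
If $s\subseteq\delta$, then $Px_s=x_s$. Otherwise $Dy_s=0$, so \eqref{eq:tree}
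gives $Px_s=Ju_s+\lambda Px_{s^-}$. When $|s\setminus\delta|=1$, this equals
$\lambda x_{s\cap\delta}$. When $|s\setminus\delta|=2$, it equals
$-\lambda^2x_{s\cap\delta}+\lambda^2x_{s\cap\delta}=0$. When
$|s\setminus\delta|\ge3$, it equals $\lambda Px_{s^-}=0$ by induction. The
claim follows.

Now let $u=Jv+w$. Then $Pu=J(Rv+Uw)+Dw$, and \eqref{eq:M} yields
\[
\norm{Pu}\le\lambda\norm{v}_1+\lambda^2\norm{w}_N+M\norm{w}_N
=\lambda\bigl(\norm{v}_1+M\norm{w}_N\bigr).
\]
As the decomposition of $u$ was arbitrary, $\norm{Pu}\le\lambda\norm{u}$.
\end{proof}

We now let $n$ vary, and put
\[
X:=\Bigl(\bigoplus_{n\in\N}X_n\Bigr)_{\ell_1},
\qquad
X^\delta:=\Bigl(\bigoplus_{n\in\N}X_n^\delta\Bigr)_{\ell_1}.
\]
The next lemma says that $X$ contains no copy of $c_0$, in the form in which we
need this fact.

\begin{lemma}\label{lem:no-c0}
Let $(w^i)$ be a sequence in $X$ such that the sums $\sum_{i\in A}w^i$, for
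finite $A\subseteq\N$, form a bounded set. Then $\norm{w^i}\to0$.
\end{lemma}

\begin{proof}
We first prove the statement in $N_n$. Let $C$ bound the finite sums. The
sequence is weakly null, since $\sum_i|\varphi(w^i)|<\infty$ for each
functional $\varphi$. By the Schur property of $\ell_1$, we have
$\norm{w^i_\gamma}_1\to0$ for every $\gamma$. If the conclusion fails, a
gliding hump argument gives $\varepsilon>0$, indices $i_1<i_2<\cdots$, and
vectors $u^j$ with pairwise disjoint finite supports in $\omega_1$ such that
\[
\norm{w^{i_j}}_N\ge\varepsilon
\qquad\text{and}\qquad
\norm{w^{i_j}-u^j}_N\le2^{-j}.
\]
The partial sums of $\sum_ju^j$ have norm at most $C+1$. By disjointness,
\[
\sum_j\sum_\gamma\norm{u^j_\gamma}_1^2\le(C+1)^2,
\qquad
\sum_j\sum_\gamma\dist(u^j_\gamma,K_\gamma)\le C+1.
\]
Hence $\norm{u^j}_N\to0$, which is impossible.

The statement thus holds in each $X_n$. For a sequence in $X$ whose finite sums
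are bounded by $C$, it follows that each of the coordinates tends to zero in
norm. If $\norm{w^i}\not\to0$, we choose $i_j$ and $u^j$ as before, now for the
norm of $X$ and with disjoint supports in $\N$. Then
$\sum_j\norm{u^j}\le C+1$, and we reach the same contradiction.
\end{proof}

We can now describe the restriction that every operator with separable range
must obey.

\begin{lemma}\label{lem:forcing}
Let $T:X_n\to X$ be an operator with separable range, and let
$r_1<r_2<\cdots$ be elements of $G_n$ with $|r_i|<n$. Then there is
$\gamma<\omega_1$, larger than all elements of $\bigcup_ir_i$, such that
\[
\norm{Tx_{r_i\cup\{\gamma\}}-\lambda Tx_{r_i}}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Take $\delta<\omega_1$ with $\bigcup_ir_i\subseteq\delta$, and let $b$ be a
nonempty finite subset of $\{r_i:i\in\N\}$. Since $k_{\gamma,b}\in K_\gamma$
and $\norm{k_{\gamma,b}}_1=1+|b|$, the family
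$(k_{\gamma,b})_{\delta\le\gamma<\omega_1}$ is equivalent to the unit vector
basis of $\ell_2(\omega_1)$. Every functional therefore vanishes on all but
countably many of its members. Countably many functionals separate the points
of the range of $T$, so $Tk_{\gamma,b}=0$ for all but countably many $\gamma$.

There are only countably many choices of $b$. We may thus fix
$\gamma\ge\delta$ such that
\[
\sum_{r\in b}Ty_{r\cup\{\gamma\}}=Tf_{\gamma,b}
\]
for all of them. The right-hand side has norm at most $2M\norm{T}$. By
Lemma~\ref{lem:no-c0}, $\norm{Ty_{r_i\cup\{\gamma\}}}\to0$. In view of
\eqref{eq:tree}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renorming}]
The spaces $X^\delta$ are separable and form a strictly increasing continuous
chain with union $X$. Hence $X$ has density $\aleph_1$, and each separable
subspace lies in some $X^\delta$. The direct sum over $n$ of the projections in
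Proposition~\ref{prop:projections} has norm at most $\lambda$ and range
$X^\delta$. This proves (a).

For (b), suppose that $\nu$ is an equivalent norm on $X$ with the $\mu$-SEP,
where $\mu<\lambda$. Choose $c,C>0$ and $\theta$ such that
\[
c\norm{x}\le\nu(x)\le C\norm{x}\quad(x\in X),
\qquad
1<\theta<\lambda/\mu.
\]
Fix $n$, and consider the tree vectors of $X_n\subseteq X$. We prove the
following by induction on $j=1,\dots,n$:
\begin{quote}
For every $\alpha<\omega_1$ there is $s\in G_n$ with $|s|=j$,
$\min s>\alpha$ and $\nu(x_s)\ge c\,\theta^{j-1}$.
\end{quote}
The case $j=1$ follows from Lemma~\ref{lem:values}. Assume the statement for
some $j<n$, and let $\alpha$ be given. Applying it repeatedly, we find sets
$r_1<r_2<\cdots$ of size $j$ with $\min r_1>\alpha$ and
$\nu(x_{r_i})\ge c\,\theta^{j-1}$. Let $T:X\to X$ be an operator with separable
range which fixes all the $x_{r_i}$ and has norm at most $\mu$ with respect to
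$\nu$. Take $\gamma$ from Lemma~\ref{lem:forcing}, applied to the restriction
of $T$ to $X_n$. Then
\[
\mu\liminf_i\nu(x_{r_i\cup\{\gamma\}})
\ge\liminf_i\nu(Tx_{r_i\cup\{\gamma\}})
\ge\lambda c\,\theta^{j-1}>\mu c\,\theta^j.
\]
For large $i$, the set $s=r_i\cup\{\gamma\}$ completes the induction step.

Taking $j=n$ and using $\norm{x_s}\le1$, we obtain $c\,\theta^{n-1}\le C$. This
cannot hold for every $n$.
\end{proof}

\begin{remark}\label{rem:controlled}
The space of Theorem~\ref{thm:FKK} also has the \emph{controlled} SCP: the
projection can be chosen so that its adjoint fixes any given countable set of
functionals. A standard argument shows that this property cannot be added to
Theorem~\ref{thm:renorming}. In a space of density $\aleph_1$, it allows one to
choose recursively projections $(P_\alpha)_{\alpha<\omega_1}$ whose separable
ranges increase and cover the space, in such a way that $P_\beta^*$ fixes a
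weak$^*$ dense subset of the range of $P_\alpha^*$ whenever $\alpha<\beta$.
Then $P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha$. The norms are bounded on
some uncountable set $I$, and $\sup_{\alpha\in I}\norm{P_\alpha x}$ is an
equivalent norm with the $1$-SCP.
\end{remark}

\section{The embedding problem}\label{sec:embedding}

The preceding proof uses that the operators take values in a space without
copies of $c_0$, so it does not apply to arbitrary superspaces. We answer
Question~\ref{q:main}(b) with a second example.

\begin{theorem}\label{thm:embedding}
For every $\lambda>1$ there is a Banach space $Y$ of density $\aleph_2$ with
the $\lambda$-SCP such that, for $1\le\mu<\lambda$, no Banach space containing
an isomorphic copy of $Y$ has the $\mu$-SEP.
\end{theorem}

We need two classical combinatorial families, and we recall their
constructions.

\begin{lemma}\label{lem:families}
\leavevmode
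\begin{enumerate}[label=\textup{(\alph*)}]
\item There are uncountable sets $L_\alpha\subseteq\omega_1$, for
$\alpha<\omega_2$, whose pairwise intersections are countable.
\item There are infinite sets $A_p\subseteq\N$, for $p<\omega_1$, with finite
pairwise intersections and the following property. For each countable
$D\subseteq\omega_1$ there are pairwise disjoint sets $B_p\subseteq A_p$,
$p\in D$, such that $A_p\setminus B_p$ is finite for $p\in D$, and
$A_q\cap\bigcup_{p\in D}B_p$ is finite for $q\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we choose functions $h_\alpha:\omega_1\to\omega_1$ recursively,
starting with any $h_0$. At stage $0<\alpha<\omega_2$, list the earlier
functions as $(g_\xi)_{\xi<\omega_1}$, with repetitions allowed, and take
$h_\alpha(\eta)\notin\{g_\xi(\eta):\xi\le\eta\}$. Then $h_\alpha$ and $g_\xi$
can agree only below $\xi$. Let $L_\alpha$ be the image of the graph of
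$h_\alpha$ under a fixed bijection $\omega_1\times\omega_1\to\omega_1$.

For (b), recursive diagonalization gives coinfinite sets $S_p\subseteq\N$,
$p<\omega_1$, such that $S_p\setminus S_q$ is finite and $S_q\setminus S_p$ is
infinite whenever $p<q$. The sets $A_p:=S_{p+1}\setminus S_p$ are infinite and
have finite pairwise intersections. Given $D$, take an infinite
$\delta<\omega_1$ containing $D$, enumerate $\delta$ as $(p_i)_{i\in\N}$
without repetitions, and put
\[
B_{p_i}:=(A_{p_i}\cap S_\delta)\setminus\bigcup_{j<i}A_{p_j}.
\]
The sets $B_p$, $p<\delta$, are pairwise disjoint, and each is cofinite in
$A_p$. If $q\in\delta\setminus D$, then $A_q\cap\bigcup_{p\in D}B_p$ lies in
the finite set $A_q\setminus B_q$. If $q\ge\delta$, it lies in the finite set
$A_q\cap S_\delta$.
\end{proof}

Fix these families and $\lambda>1$. Let $E:=\ell_1(\omega_2)$, with unit
vectors $e_\alpha$, and let $\ell_\infty(E)$ be the space of bounded sequences
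in $E$. For $A\subseteq\N$ and $v\in E$, we write $\one_A\otimes v$ for the
sequence equal to $v$ on $A$ and to zero elsewhere. Put
\[
\Delta:=\{(\alpha,p,\beta):\alpha,\beta<\omega_2,\ \alpha\ne\beta,\
p\in L_\alpha\cap L_\beta\}.
\]
Let $Z$ be the completion of $c_{00}(\Delta)$ under the norm
\[
\norm{a}_Z:=\sum_\alpha\,\sup_p\,\sum_\beta|a(\alpha,p,\beta)|,
\]
and denote its unit vectors by $z_\tau$. We equip $\ell_\infty(E)\oplus Z$ with
the norm
\[
\norm{(v,a)}:=\norm{v}_\infty+M'\norm{a}_Z,
\qquad
M':=\frac{\lambda(1+\lambda)}{\lambda-1}.
\]
The space $Y$ is the closed linear span of the vectors
\begin{align*}
x_{n,\alpha}&:=(\one_{\{n\}}\otimes e_\alpha,\,0)
&&(n\in\N,\ \alpha<\omega_2),\\
w_\tau&:=(\one_{A_p}\otimes(e_\beta-\lambda e_\alpha),\,z_\tau)
&&(\tau=(\alpha,p,\beta)\in\Delta).
\end{align*}
There are $\aleph_2$ generators and the vectors $x_{1,\alpha}$ are
$2$-separated, so $Y$ has density $\aleph_2$.

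For countable $C\subseteq\omega_2$, the set
$\Delta_C:=\{(\alpha,p,\beta)\in\Delta:\alpha,\beta\in C\}$ is countable by
Lemma~\ref{lem:families}(a). Hence
\[
Y_C:=\overline{\operatorname{span}}\,
\bigl(\{x_{n,\alpha}:n\in\N,\ \alpha\in C\}\cup\{w_\tau:\tau\in\Delta_C\}\bigr)
\]
is separable. Every separable subspace of $Y$ is contained in one of these.

\begin{proposition}\label{prop:Y-scp}
For every countable $C\subseteq\omega_2$ there is a projection of $Y$ onto
$Y_C$ of norm at most $\lambda$.
\end{proposition}

\begin{proof}
Let $H:=\bigcup_{\gamma\in C}L_\gamma$. For $p\in H$, choose $c(p)\in C$ with
$p\in L_{c(p)}$. For every $\alpha<\omega_2$, the set
\[
D_\alpha:=L_\alpha\cap\bigcup_{\gamma\in C\setminus\{\alpha\}}L_\gamma
\]
is countable. Let $(B^\alpha_p)_{p\in D_\alpha}$ be the sets given by
Lemma~\ref{lem:families}(b) for $D=D_\alpha$. Define $R_n:E\to E$ by
\[
R_ne_\beta:=\begin{cases}
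e_\beta&\text{if }\beta\in C,\\
\lambda e_{c(p)}&\text{if }\beta\notin C,\ p\in D_\beta
\text{ and }n\in B^\beta_p,\\
0&\text{otherwise.}
\end{cases}
\]
Then $Rv:=(R_nv(n))_n$ defines an operator of norm at most $\lambda$ on
$\ell_\infty(E)$.

Suppose that $\beta\notin C$ and $p\in L_\beta$. Since
$D_\beta=L_\beta\cap H$, for all but finitely many $n\in A_p$ we have
\begin{equation}\label{eq:eventual}
R_ne_\beta=\begin{cases}
\lambda e_{c(p)}&\text{if }p\in H,\\
0&\text{if }p\notin H.
\end{cases}
\end{equation}
Consequently, for each $\tau=(\alpha,p,\beta)\in\Delta$ there is a vector
$r_\tau\in\operatorname{span}\{e_\gamma:\gamma\in C\}$, of norm at most
$\lambda(1+\lambda)$, such that $R_n(e_\beta-\lambda e_\alpha)=r_\tau$ for all
but finitely many $n\in A_p$.

We claim that $r_\tau=0$ when $p\notin D_\alpha$. In this case $\beta\notin C$,
because $p\in L_\alpha\cap L_\beta$. If $\alpha\in C$, then $p\in H$ and
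$c(p)=\alpha$, so \eqref{eq:eventual} gives
$r_\tau=\lambda e_\alpha-\lambda e_\alpha=0$. If $\alpha\notin C$, then
$p\notin H$, and \eqref{eq:eventual}, applied to both $\alpha$ and $\beta$,
again gives $r_\tau=0$.

For $\tau=(\alpha,p,\beta)$, put
\[
Kz_\tau:=\begin{cases}
\one_{B^\alpha_p}\otimes r_\tau&\text{if }\tau\notin\Delta_C
\text{ and }p\in D_\alpha,\\
0&\text{otherwise.}
\end{cases}
\]
Given $n$ and $\alpha$, at most one of the sets $B^\alpha_p$ contains $n$.
Hence $K$ extends to an operator $Z\to\ell_\infty(E)$ of norm at most
$\lambda(1+\lambda)$. Define
\[
P(v,a):=(Rv-Ka,\ \one_{\Delta_C}\,a).
\]
By the choice of $M'$,
\[
\norm{P(v,a)}\le\lambda\norm{v}_\infty
+\bigl(\lambda(1+\lambda)+M'\bigr)\norm{a}_Z=\lambda\norm{(v,a)}.
\]

The operator $P$ fixes all the generators of $Y_C$ and maps each
$x_{n,\alpha}$ into $Y_C$. Finally, let $\tau=(\alpha,p,\beta)\notin\Delta_C$.
Both $R(\one_{A_p}\otimes(e_\beta-\lambda e_\alpha))$ and $Kz_\tau$ take values
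in $\operatorname{span}\{e_\gamma:\gamma\in C\}$, and both differ from
$\one_{A_p}\otimes r_\tau$ in only finitely many coordinates. For $Kz_\tau$
with $p\notin D_\alpha$, this uses the claim. Thus $Pw_\tau$ is a finite linear
combination of vectors $x_{n,\gamma}$ with $\gamma\in C$. It follows that $P$
projects $Y$ onto $Y_C$.
\end{proof}

The obstruction to embeddings appears in the bidual. For each $\alpha$, the
sequence $(x_{n,\alpha})_n$ spans $Y_{\{\alpha\}}$ and is isometrically
equivalent to the unit vector basis of $c_0$. We may therefore define
\[
s_{\alpha,p}:=\text{weak}^*\text{-}\lim_m
\sum_{n\in A_p,\ n\le m}x_{n,\alpha}\in Y^{**}.
\]
For $\tau=(\alpha,p,\beta)\in\Delta$, the vectors
\[
w_\tau^m:=\bigl(\one_{A_p\setminus[1,m]}\otimes(e_\beta-\lambda e_\alpha),\,
z_\tau\bigr)\in Y
\]
converge weak$^*$, as $m\to\infty$, to
\begin{equation}\label{eq:d}
d_\tau:=w_\tau-s_{\beta,p}+\lambda s_{\alpha,p}.
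\end{equation}
The next lemma replaces Lemma~\ref{lem:forcing}, and it holds for an arbitrary
target space.

\begin{lemma}\label{lem:bidual}
Let $T:Y\to W$ be an operator with separable range into a Banach space $W$, and
let $\alpha<\omega_2$. Then there is a countable set $Q\subseteq L_\alpha$ such
that $T^{**}d_\tau=0$ for all $\tau=(\alpha,p,\beta)\in\Delta$ with
$p\notin Q$.
\end{lemma}

\begin{proof}
We may assume that $W$ is separable. If the conclusion fails, there are
$\varepsilon>0$, an uncountable set $S\subseteq L_\alpha$, and, for each
$p\in S$, a triple $\tau_p=(\alpha,p,\beta_p)\in\Delta$ and a functional
$\psi_p\in B_{W^*}$ such that
\[
\lim_m|\psi_p(Tw^m_{\tau_p})|>\varepsilon.
\]
The weak$^*$ topology of $B_{W^*}$ has a countable base. After discarding
countably many points of $S$, we may therefore assume that
$\{p\in S:\psi_p\in O\}$ is empty or uncountable for every relatively weak$^*$
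open $O\subseteq B_{W^*}$.

Starting from $O_0:=B_{W^*}$, we construct decreasing relatively open sets
$O_i$, each containing some $\psi_p$ with $p\in S$. Given $O_{i-1}$, choose
$p_i\in S\setminus\{p_1,\dots,p_{i-1}\}$ with $\psi_{p_i}\in O_{i-1}$. Take
$m_i$ so large that $A_{p_i}\setminus[1,m_i]$ misses
$A_{p_1}\cup\dots\cup A_{p_{i-1}}$ and that $v_i:=w^{m_i}_{\tau_{p_i}}$
satisfies $|\psi_{p_i}(Tv_i)|>\varepsilon$. Then $\psi_{p_i}$ belongs to
\[
O_i:=\{\psi\in O_{i-1}:|\psi(Tv_i)|>\varepsilon\}.
\]

The first components of the $v_i$ are disjointly supported and have norm
$1+\lambda$. Their second components are isometrically equivalent to the unit
vector basis of $c_0$, since $\alpha$ is fixed and the $p_i$ are distinct.
Hence $\norm{\sum_{i\le k}\theta_iv_i}\le1+\lambda+M'$ whenever
$|\theta_i|=1$. As $\psi_{p_k}\in O_k$, a suitable choice of the $\theta_i$
gives
\[
k\varepsilon\le\sum_{i=1}^k|\psi_{p_k}(Tv_i)|\le(1+\lambda+M')\norm{T}.
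\]
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
By Proposition~\ref{prop:Y-scp}, $Y$ has the $\lambda$-SCP. Suppose that $Y$,
with some equivalent norm, is a subspace of a Banach space $W$ with the
$\mu$-SEP. We regard $Y^{**}$ as a subspace of $W^{**}$, and show that
$\mu\ge\lambda$.

No $s_{\alpha,p}$ belongs to $W$. Otherwise, the series
$\sum_{n\in A_p}x_{n,\alpha}$ would converge weakly in the closed subspace
$Y_{\{\alpha\}}$, whereas a sum of infinitely many distinct unit vectors does
not converge weakly in $c_0$. Thus
\[
\rho_{\alpha,p}:=\dist(s_{\alpha,p},W)>0,
\]
where the distance is taken in $W^{**}$.

For each $\alpha<\omega_2$, choose $T_\alpha:W\to W$ with separable range and
norm at most $\mu$ which fixes $Y_{\{\alpha\}}$ pointwise. Let $Q_\alpha$ be
the countable set given by Lemma~\ref{lem:bidual} for $T_\alpha|_Y$ and
$\alpha$, and pick $p_\alpha\in L_\alpha\setminus Q_\alpha$. There are
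$\aleph_2$ indices and only $\aleph_1$ points, so $p_\alpha=p_\beta=:p$ for
some $\alpha\ne\beta$.

Let $\tau:=(\alpha,p,\beta)$. We have $T_\alpha^{**}d_\tau=0$, and
$T_\alpha^{**}s_{\alpha,p}=s_{\alpha,p}$ by weak$^*$ continuity. From
\eqref{eq:d} we get
\[
T_\alpha^{**}s_{\beta,p}-\lambda s_{\alpha,p}=T_\alpha w_\tau\in W.
\]
Since $T_\alpha^{**}$ maps $W$ into $W$, it follows that
$\lambda\rho_{\alpha,p}\le\mu\rho_{\beta,p}$. The same argument for $T_\beta$
and $(\beta,p,\alpha)$ gives $\lambda\rho_{\beta,p}\le\mu\rho_{\alpha,p}$.
Multiplying these inequalities, we conclude that $\lambda\le\mu$.
\end{proof}

We do not know whether the density in Theorem~\ref{thm:embedding} can be
lowered to $\aleph_1$ in ZFC.

\end{document}
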